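\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\mrk}{\operatorname{mrk}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}
\newtheorem{Not}[theo]{Notation}

\title{Optimal rank bounds in non-reflexive operator spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

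\begin{document}

\maketitle

\begin{abstract}
A space $\calS$ of linear operators over a field $\K$ is called reflexive when it contains every linear operator that agrees at each vector with some member of $\calS$. Denote by $m_\K(n)$ the greatest possible minimal rank of a non-reflexive space of dimension $n \geq 2$.

For algebraically closed fields, Meshulam and \v{S}emrl placed $m_\K(n)$ between $\lfloor n/2-\sqrt{n}\rfloor$ and $n$. We prove that it equals $n-1$. We also prove that $m_\K(n)=n$ for every finite field with more than $n$ elements, whereas $m_{\F_2}(n)=2n-2$ for all $n \geq 2$. The latter equality answers a question of de Seguins Pazzis in the negative, and no other finite field satisfies it for infinitely many $n$. Over the reals, we lower the known bound $2n-2$ to $n+O(\log n)$, which is optimal up to the logarithmic term.
\end{abstract}

\tableofcontents

\section{Introduction}

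\subsection{The minimal rank problem}

Let $U$ and $V$ be vector spaces over a commutative field $\K$, and let $\calL(U,V)$ be the space of linear maps from $U$ to $V$. By an operator space, we mean a finite-dimensional linear subspace $\calS$ of some $\calL(U,V)$. For $x \in U$, we write $\calS x:=\{s(x) \mid s \in \calS\}$.

\begin{Def}
The \textbf{reflexive closure} of $\calS$ is
$$\calR(\calS):=\bigl\{g \in \calL(U,V) : \; \forall x \in U, \; g(x) \in \calS x\bigr\},$$
and $\calS$ is (algebraically) \textbf{reflexive} when $\calR(\calS)=\calS$. The \textbf{minimal rank} of $\calS$, written $\mrk \calS$, is the least rank of a non-zero element of $\calS$.
\end{Def}

Larson \cite{Larson} discovered that a non-reflexive operator space contains a non-zero operator of finite rank. The minimal rank problem asks for the sharp quantitative form of this fact, that is, for the value of the following quantity.

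\begin{Not}
For $n \geq 2$, we let $m_\K(n)$ be the supremum of $\mrk \calS$ over all non-reflexive $n$-dimensional operator spaces $\calS$ over $\K$.
\end{Not}

Early bounds were found by Ding and by Li and Pan (see the account in \cite{MS2}). The best general one was obtained by Meshulam and \v{S}emrl \cite{MS1} when $\#\K>n+2$, and was extended to all fields by de Seguins Pazzis \cite{dSPfinite}.

\begin{theo}[\cite{MS1,dSPfinite}]\label{known}
For every field $\K$ and every $n \geq 2$, one has $m_\K(n) \leq 2n-2$.
\end{theo}

For algebraically closed fields, and in particular in the complex case, Meshulam and \v{S}emrl proved that
$$\Bigl\lfloor \frac{n}{2}-\sqrt{n} \Bigr\rfloor \leq m_\K(n) \leq n$$
(see \cite{MS2} and the discussion in \cite{dSPLLD}). Our first result closes this gap.

\begin{theo}[Algebraically closed fields]\label{closedtheo}
If $\K$ is algebraically closed, then $m_\K(n)=n-1$ for all $n \geq 2$.
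\end{theo}

The lower bound holds over every field and can be proved at once. The operators $x \mapsto w \wedge x$ form a classical example in the theory of local linear dependence \cite{MS2,dSPLLD}. We make that space non-reflexive by adding one coordinate to the target.

\begin{prop}\label{example}
Let $n \geq 2$, and let $b$ be a bilinear form on $\K^n$ such that $b(x,x) \neq 0$ whenever $x_1 \neq 0$. The operators
$$s_w : x \in \K^n \longmapsto \bigl(w \wedge x,\; b(w,x)\bigr) \in \Lambda^2 \K^n \oplus \K, \qquad w \in \K^n,$$
form a non-reflexive space of dimension $n$ with minimal rank at least $n-1$. If $b(x,x) \neq 0$ for all $x \neq 0$, then its minimal rank is $n$.
\end{prop}

\begin{proof}
For $w \neq 0$, the kernel of $s_w$ is included in $\K w$, and it is zero if $b(w,w) \neq 0$. This gives the dimension and the ranks. The operator $g : x \mapsto (0,x_1)$ is non-zero and its first component vanishes, so it is none of the $s_w$. If $x_1=0$, then $g(x)=s_0(x)$. If $x_1 \neq 0$, then $g(x)=s_w(x)$ for $w=x_1\,b(x,x)^{-1}\,x$.
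\end{proof}

With $b(w,x)=w_1x_1$, we find $m_\K(n) \geq n-1$ for every field $\K$.

\subsection{Finite fields}

Over a finite field, the known lower bound is $m_{\F_q}(n) \geq n$ \cite{dSPfinite}. Indeed, the multiplications by the elements of $\F_{q^n}$ form an $n$-dimensional space with minimal rank $n$, whose reflexive closure consists of all the $\F_q$-linear endomorphisms of $\F_{q^n}$. The optimal bound was left undetermined in \cite{dSPfinite}, where the following question is raised: does $m_{\F_q}(n) \leq 2n-3$ hold for all $q$ and all $n \geq 3$?

We show that both ends of the interval from $n$ to $2n-2$ occur. Recall that $\K$ is a $C_1$ field when every homogeneous polynomial over $\K$ of degree $d \geq 1$ in more than $d$ variables has a non-trivial zero. Finite fields are $C_1$ by Chevalley's theorem \cite{Chevalley}.

\begin{theo}[Large finite fields]\label{C1theo}
Let $n \geq 2$, and let $\K$ be a $C_1$ field with more than $n$ elements. Then $m_\K(n) \leq n$. In particular, $m_{\F_q}(n)=n$ whenever $q>n$.
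\end{theo}

\begin{theo}[The field with two elements]\label{F2theo}
One has $m_{\F_2}(n)=2n-2$ for all $n \geq 2$.
\end{theo}

In view of Theorem \ref{known}, only an example is needed for Theorem \ref{F2theo}. The previously known extremal spaces are built from certain division algebras \cite{dSPLLD,dSPLDB}. Ours has the same $2 \times 2$ shape, and it relies on the fact that squaring is $\F_2$-linear.

\begin{proof}[Proof of Theorem \ref{F2theo}]
Set $\LL:=\F_{2^{n-1}}$, and view $2 \times 2$ matrices over $\LL$ as $\F_2$-linear operators on $\LL^2$. Consider
$$\calS:=\biggl\{ s_{a,\lambda}=\begin{bmatrix} a & \lambda \\ \lambda & \lambda^2+a \end{bmatrix} \mid (a,\lambda) \in \F_2 \times \LL \biggr\}
\quad \text{and} \quad g:=\begin{bmatrix} 0 & 0 \\ 0 & 1 \end{bmatrix}.$$
Then $\calS$ is an $n$-dimensional vector space over $\F_2$. Since $\det s_{0,\lambda}=\lambda^2$ and $\det s_{1,\lambda}=1$, all its non-zero elements are invertible. Hence $\mrk \calS=2n-2$ and $g \notin \calS$. Let $x=(x_1,x_2) \in \LL^2$. If $x_2=0$, then $g(x)=0$. Otherwise, $\lambda:=x_1/x_2$ satisfies $s_{1,\lambda}(x)=(0,x_2)=g(x)$. Thus $g \in \calR(\calS)$.
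\end{proof}

Among finite fields, this behavior is peculiar to $\F_2$.

\begin{theo}\label{smalltheo}
For every prime power $q \geq 3$, there is a constant $c_q<2$ such that $m_{\F_q}(n) \leq c_q\,n+4$ for all $n \geq 2$.
\end{theo}

We do not determine the exact value of $m_{\F_q}(n)$ when $3 \leq q \leq n$.

\subsection{The real field}

\begin{Not}
If $r=2^{4a+b}c$ with $c$ odd and $0 \leq b \leq 3$, the Radon--Hurwitz number of $r$ is $\rho(r):=8a+2^b$. We set $h(1):=1$ and
$$h(n):=\max\{\rho(r) \mid 1 \leq r<n\} \quad \text{for } n \geq 2.$$
\end{Not}

The function $h$ is non-decreasing, and $\rho(r) \leq 2\log_2 r+2$ for all $r \geq 1$.

\begin{theo}[The real field]\label{realtheo}
For all $n \geq 2$,
$$n \leq m_\R(n) \leq n-1+h(n) \leq n+1+2\log_2(n-1).$$
\end{theo}

The lower bound is Proposition \ref{example}, applied to the standard inner product. For $n \in \{2,3,5,9\}$, one has $n-1+h(n)=2n-2$, and this value is attained by the spaces that \cite{dSPLLD,dSPLDB} attach to the reals, the complex numbers, the quaternions and the octonions. We do not know whether $m_\R(n)-n$ is bounded.

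\subsection{Method, and layout of the article}

An operator space $\calT \subset \calL(U,V)$ is \textbf{locally linearly dependent} (LLD) when, for every $x \in U$, the subspace
$$\calT_x:=\{f \in \calT : \; f(x)=0\}$$
is non-zero. If $g \in \calR(\calS) \smallsetminus \calS$, then $\calS$ is a hyperplane of the LLD space $\calS \oplus \K g$.

Theorems \ref{C1theo} and \ref{realtheo} are proved by induction on the dimension. We look for a special vector $x$ with $\calS_x \neq \{0\}$, and we let $\calS_x$ act from $U$ to the quotient $V/\calS x$. This lowers the number of operators by $\dim \calS x$, and it lowers their ranks by at most the same amount. Induction through quotients of the target space was developed for range-compatible maps in \cite{dSPRC}. At a generic vector $x$, our construction reduces to the usual tangent space argument for LLD spaces (see \cite{dSPLLD}). The work lies in finding a special vector and a property that survives the passage to the quotient. Over a $C_1$ field, the vector is a zero of a common factor of certain determinants. Over the reals, it is supplied by a theorem of Adams, Lax and Phillips.

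These tools are set up in Section \ref{techniques}. Section \ref{closedsection} proves the upper bound in Theorem \ref{closedtheo} by a separate, geometric argument. Section \ref{finitesection} contains the proofs of Theorems \ref{C1theo} and \ref{smalltheo}, and Section \ref{realsection} that of Theorem \ref{realtheo}.

\section{Main techniques}\label{techniques}

\subsection{Reduction to finite dimension}

\begin{lemma}
Let $\calS$ be a non-reflexive operator space and $r \geq 1$ be an integer with $\mrk \calS \geq r$. Then there is a non-reflexive space $\calS'$ of operators between finite-dimensional vector spaces such that $\dim \calS'=\dim \calS$ and $\mrk \calS' \geq r$.
\end{lemma}

\begin{proof}
Choose $g \in \calR(\calS) \smallsetminus \calS$ and set $\calT:=\calS \oplus \K g$. For a finite-dimensional subspace $W$ of $U$, the set
$$Z(W):=\{s \in \calS : \; \rk s_{|W}<r\} \cup \{f \in \calT : \; f_{|W}=0\}$$
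is Zariski-closed in $\calT$. By noetherianity, we can choose $W$ with $Z(W)$ minimal. Then $Z(W)=Z(W+W') \subset Z(W')$ for every finite-dimensional $W'$, and therefore $Z(W)=\{0\}$. It suffices to regard the elements of $\calT$ as operators from $W$ to $\sum_{f \in \calT} f(W)$.
\end{proof}

From now on, $U$ and $V$ are finite-dimensional.

\subsection{Minors}

We denote by $\K[U]$ the symmetric algebra of the dual space $U^\star$. It is a ring of formal polynomials in the coordinates of an indeterminate vector $X$.

\begin{Def}
A \textbf{minor} of a family $(f_1,\dots,f_n)$ of operators from $U$ to $V$ is a polynomial of the form
$$\det\bigl(\lambda_i \circ f_j\bigr)_{1 \leq i,j \leq n} \in \K[U], \quad \text{with } \lambda_1,\dots,\lambda_n \in V^\star.$$
The minors of an operator space are those of any of its bases.
\end{Def}

A change of basis multiplies all the minors by one non-zero scalar, so it does not affect the set of minors. Each minor is homogeneous of degree $n$, or zero. All the minors vanish at $x \in U$ if and only if $f_1(x),\dots,f_n(x)$ are linearly dependent.

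\begin{lemma}\label{vanishing}
If $\calT$ is LLD and $\dim \calT \leq \#\K$, then all the minors of $\calT$ are zero.
\end{lemma}

\begin{proof}
A minor $\Delta$ vanishes on $U$, which settles the case of infinite fields. Assume that $\K=\F_q$. As $\Delta$ is homogeneous of degree at most $q$, a variable $X_i$ can have exponent $q$ or more only in the monomial $X_i^q$. The coefficient of that monomial is zero, as one sees by evaluating at the $i$-th basis vector. Thus $\Delta$ has degree less than $q$ in each variable, and hence $\Delta=0$.
\end{proof}

\subsection{Projecting at a vector}

\begin{lemma}[Leading Term Lemma]\label{leading}
Let $(f_1,\dots,f_n)$ be a family of operators, and let $x \in U$ and $1 \leq m \leq n$. Assume that $f_1(x)=\cdots=f_m(x)=0$ and that $f_{m+1}(x),\dots,f_n(x)$ are linearly independent, with span $W$. Let $\pi : V \rightarrow V/W$ be the projection. Then, for every minor $\overline{\Delta}$ of $(\pi f_1,\dots,\pi f_m)$, there is a minor $\Delta$ of $(f_1,\dots,f_n)$ such that, in $\K[U][t]$,
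$$\Delta(x+tX) \equiv t^m\, \overline{\Delta}(X) \pmod{t^{m+1}}.$$
\end{lemma}

\begin{proof}
Write $\overline{\Delta}=\det(\lambda_i \circ f_j)_{1 \leq i,j \leq m}$, where the linear forms $\lambda_1,\dots,\lambda_m$ vanish on $W$. Choose $\lambda_{m+1},\dots,\lambda_n$ in $V^\star$ with $\lambda_i(f_j(x))=\delta_{i,j}$ for all $i,j>m$. The corresponding minor satisfies
$$\Delta(x+tX)=\det \begin{bmatrix} tA & tB \\ tC & I_{n-m}+tD \end{bmatrix}
=t^m \det \begin{bmatrix} A & B \\ tC & I_{n-m}+tD \end{bmatrix},$$
where $A,B,C,D$ have their entries in $\K[U]$ and $\det A=\overline{\Delta}$. At $t=0$, the last determinant equals $\det A$.
\end{proof}

\begin{cor}\label{LLDcor}
Let $\calT$ be an LLD space with $\dim \calT \leq \#\K$, and let $x \in U$. For every $y \in U$, some non-zero $f \in \calT_x$ satisfies $f(y) \in \calT x$. In particular, if $\calT_x=\K f$ then $\im f \subset \calT x$.
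\end{cor}

\begin{proof}
Extend a basis $(f_1,\dots,f_m)$ of $\calT_x$ to a basis of $\calT$, and let $\pi : V \rightarrow V/\calT x$ be the projection. By Lemmas \ref{vanishing} and \ref{leading}, all the minors of $(\pi f_1,\dots,\pi f_m)$ are zero. Hence $\pi f_1(y),\dots,\pi f_m(y)$ are linearly dependent.
\end{proof}

\subsection{The common factor lemma}

\begin{Def}
A non-zero operator space is \textbf{divisorial} when some non-constant homogeneous polynomial divides all its minors.
\end{Def}

This includes the case when all the minors are zero, as any non-zero linear form then divides them.

\begin{lemma}[Common Factor Lemma]\label{factor}
Every non-reflexive operator space $\calS$ with $1 \leq \dim \calS<\#\K$ is divisorial.
\end{lemma}

\begin{proof}
Assume the contrary. Then some minor of $\calS$ is non-zero. Moreover, the minors of $\calS$ have greatest common divisor $1$, because the divisors of a non-zero homogeneous polynomial are homogeneous.

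Let $(f_1,\dots,f_n)$ be a basis of $\calS$, and let $g \in \calR(\calS) \smallsetminus \calS$. Having chosen a basis of $V$, we view $f_1(X),\dots,f_n(X),g(X)$ as columns with entries in the fraction field of $\K[U]$. The first $n$ columns are linearly independent. By Lemma \ref{vanishing}, applied to $\calS \oplus \K g$, the $n+1$ columns are linearly dependent. Thus there are rational functions $c_1,\dots,c_n$ such that
$$g(X)=c_1\,f_1(X)+\cdots+c_n\,f_n(X).$$
Let $\Delta$ be a minor of $(f_1,\dots,f_n)$. By Cramer's rule, $c_i\Delta$ is a minor of the family in which $f_i$ is replaced with $g$. The reduced denominator of $c_i$ therefore divides every $\Delta$, so $c_i$ is a polynomial. Taking $\Delta \neq 0$ and comparing degrees, we find $c_i \in \K$. This contradicts $g \notin \calS$.
\end{proof}

\section{Algebraically closed fields}\label{closedsection}

Together with Proposition \ref{example}, the next result yields Theorem \ref{closedtheo}. Its proof uses the standard estimate for the singular locus of a system of quadrics, in the manner of Birch \cite{Birch} and of Ananyan and Hochster \cite{AH}.

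\begin{prop}
Let $\K$ be algebraically closed, and let $\calS$ be an operator space of dimension $n \geq 1$ with $\mrk \calS \geq n$. Then $\calS$ is reflexive.
\end{prop}

\begin{proof}
Set $E:=U \times V^\star$ and $d:=\dim E$. To $f \in \calL(U,V)$, we attach the quadratic form $Q_f : (x,\lambda) \mapsto \lambda(f(x))$ on $E$. The map $f \mapsto Q_f$ is linear and injective. Let $(f_1,\dots,f_n)$ be a basis of $\calS$, let $I$ be the ideal of $\K[E]$ generated by $Q_{f_1},\dots,Q_{f_n}$, and let $Z \subset E$ be its zero set. We shall show that $I$ is radical.

The differential of $Q_s$ vanishes at $(x,\lambda)$ if and only if $s(x)=0$ and $\lambda \circ s=0$. Hence the closed set $\Sigma \subset E$ on which the differentials of $Q_{f_1},\dots,Q_{f_n}$ are linearly dependent is the projection of
$$\Gamma:=\bigl\{(\K s,x,\lambda) \in \mathbb{P}(\calS) \times E : \; s(x)=0 \text{ and } \lambda \circ s=0\bigr\}.$$
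The fiber of $\Gamma$ over $\K s$ has dimension $d-2\rk s \leq d-2n$, whence
$$\dim \Sigma \leq \dim \Gamma \leq (n-1)+(d-2n)<d-n.$$
By Krull's theorem, every irreducible component of $Z$ has dimension at least $d-n$, so it contains a point outside $\Sigma$. By the Jacobian criterion, the local ring of $\K[E]/I$ at such a point is regular of dimension $d-n$.

It follows that $I$ has height $n$ and that $\K[E]/I$ is reduced at each of its minimal primes. By Macaulay's unmixedness theorem \cite[Chapter 18]{Eisenbud}, an ideal of height $n$ with $n$ generators in a polynomial ring has no embedded prime. Therefore $I$ is radical.

Now, let $g \in \calR(\calS)$. If $(x,\lambda) \in Z$, then $\lambda$ vanishes on $\calS x$, and hence at $g(x)$. Thus $Q_g$ vanishes on $Z$, and the Nullstellensatz gives $Q_g \in I$. Taking homogeneous components of degree $2$, we see that $Q_g$ is a linear combination of $Q_{f_1},\dots,Q_{f_n}$, that is, $g \in \calS$.
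\end{proof}

\section{Finite fields}\label{finitesection}

\subsection{Proof of Theorem \ref{C1theo}}

By the Common Factor Lemma, it suffices to prove the following statement, in which the cardinality of the field plays no part.

\begin{prop}
Let $\K$ be a $C_1$ field, and let $\calS \subset \calL(U,V)$ be a divisorial operator space of dimension $n$. Then $\mrk \calS \leq n$.
\end{prop}

\begin{proof}
We use induction on $n+\dim U$. If $\dim U \leq n$, the conclusion is obvious, so we assume that $\dim U>n$.

Choose a homogeneous polynomial $D$ that divides all the minors of $\calS$, with $1 \leq \deg D \leq n$ (if all the minors are zero, take a linear form). Since $\K$ is $C_1$, there is a non-zero $x \in U$ with $D(x)=0$. All the minors of $\calS$ vanish at $x$, so $m:=\dim \calS_x$ is positive.

\medskip
\noindent \textbf{Case 1.} $m=n$. \\
Take a basis of $U$ with first vector $x$, and let $U'$ be the span of the other basis vectors. As all the elements of $\calS$ vanish at $x$, restricting them to $U'$ does not change their ranks. Moreover, the minors of $\calS$ do not involve the variable $X_1$, and they are the minors of the restricted space. If one of them is non-zero, then $D$ does not involve $X_1$ either. In any case the restricted space is divisorial, and the induction hypothesis applies.

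\medskip
\noindent \textbf{Case 2.} $m<n$. \\
Let $\pi : V \rightarrow V/\calS x$ be the projection. Since $\dim \calS x=n-m$, we have
\begin{equation}\label{rankloss}
\forall s \in \calS, \quad \rk s \leq \rk(\pi s)+n-m.
\end{equation}
If $\pi s=0$ for some non-zero $s \in \calS_x$, we are done. Otherwise $\pi\calS_x$ has dimension $m$, and we contend that it is divisorial.

Let $t^e D_0(X)$ be the non-zero term of lowest degree in $t$ of $D(x+tX)$. Then $D_0$ is homogeneous of degree $e$, and $e \geq 1$ because $D(x)=0$. Let $\overline{\Delta}$ be a non-zero minor of $\pi\calS_x$. By Lemma \ref{leading}, it is the lowest coefficient in $t$ of $\Delta(x+tX)$ for some minor $\Delta$ of $\calS$. Now $D(x+tX)$ divides $\Delta(x+tX)$ in the integral domain $\K[U][t]$, where lowest coefficients are multiplicative. Hence $D_0$ divides $\overline{\Delta}$, as required.

By induction, some non-zero $s \in \calS_x$ satisfies $\rk(\pi s) \leq m$, and \eqref{rankloss} yields $\rk s \leq n$.
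\end{proof}

\subsection{Proof of Theorem \ref{smalltheo}}

As in \cite{dSPfinite}, we count the vectors in a covering of $U$ by kernels. The additional ingredient is the cap set theorem.

\begin{theo}[Ellenberg, Gijswijt \cite{EG}]\label{cap}
For every prime power $q \geq 3$, there is a constant $\theta_q<1$ such that, for all $n$, a subset of $\F_q^n$ without three distinct collinear points has at most $3q^{\theta_q n}$ elements.
\end{theo}

Let $\calS$ be a non-reflexive space of dimension $n$ over $\F_q$, with $q \geq 3$, and set $r:=\mrk \calS$. Choose $g \in \calR(\calS) \smallsetminus \calS$ and set $\calA:=g+\calS$. The kernels of the elements of $\calA$ cover $U$.

Let $f_0 \in \calA$ have the least rank $r_0$, and note that $r_0 \geq 1$. For every $f \in \calA$, the subspace $\Ker f \cap \Ker f_0$ has codimension at most $r_0$ in $\Ker f$. Counting the vectors of $U \smallsetminus \Ker f_0$, we obtain
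$$1-q^{-r_0} \leq \sum_{f \in \calA \smallsetminus \{f_0\}} q^{-\rk f}\,(1-q^{-r_0}),$$
that is,
\begin{equation}\label{mass}
1 \leq \sum_{f \in \calA \smallsetminus \{f_0\}} q^{-\rk f}.
\end{equation}
Each $f$ in this sum satisfies $2\rk f \geq \rk(f-f_0) \geq r$.

Next, consider three distinct collinear points $f+t_is$ of $\calA$, for $i \in \{1,2,3\}$. In matrix terms, $s$ has an invertible $r \times r$ submatrix. The determinant of the corresponding submatrix of $f+ts$ is a polynomial of degree $r$ in $t$, which vanishes at $t_i$ to order at least $r-\rk(f+t_is)$. Hence the three ranks add up to at least $2r$. By Theorem \ref{cap}, at most $3q^{\theta_q n}$ elements of $\calA$ have rank less than $2r/3$. Thus \eqref{mass} gives
$$1 \leq 3q^{\theta_q n-r/2}+q^{n-2r/3}.$$
One of the two summands is at least $1/2$, so that $r \leq 2\theta_q n+4$ or $r \leq 3n/2+1$. Theorem \ref{smalltheo} follows, with $c_q:=\max(2\theta_q,3/2)$.

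\section{The real field}\label{realsection}

We shall use the following topological result.

\begin{theo}[Adams, Lax, Phillips \cite{ALP}]\label{ALPtheo}
A linear space of real $r \times r$ matrices whose non-zero elements are all invertible has dimension at most $\rho(r)$.
\end{theo}

The upper bound in Theorem \ref{realtheo} is a special case of the next proposition, whose proof occupies the rest of the article.

\begin{prop}\label{realprop}
Let $n \geq 1$, let $\calT \subset \calL(U,V)$ be a real LLD space of dimension $n+1$, and let $\calS$ be a linear hyperplane of $\calT$. Then $\mrk \calS \leq n-1+h(n)$.
\end{prop}

\subsection{Setting up the induction}

Assume that the result holds for all positive integers less than $n$. After dividing $U$ by the common kernel of the elements of $\calT$, we may assume that $\calT x \neq \{0\}$ for all $x \neq 0$. We seek a contradiction from the following assumption:
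\begin{itemize}
\item[(A)] $\mrk \calS>n-1+h(n)$. In particular, $\mrk \calS>n$.
\end{itemize}

\begin{claim}
The open set $\Omega:=\{x \in U : \; \calS_x=\{0\}\}$ is non-empty.
\end{claim}

\begin{proof}
Assume otherwise. Choose $x \in U$ with $k:=\dim \calS x$ maximal, so that $k<n$. Take a non-zero $s \in \calS_x$, and take $s_1,\dots,s_k$ in $\calS$ whose values at $x$ form a basis of $\calS x$. By the maximality of $k$, the $(k+1)$-dimensional span of $s,s_1,\dots,s_k$ is LLD. Corollary \ref{LLDcor} gives $\im s \subset \calS x$, contradicting (A).
\end{proof}

Fix $g \in \calT \smallsetminus \calS$. For $x \in \Omega$, the space $\calT_x$ is non-zero and meets $\calS$ trivially. It is therefore spanned by a unique element $\Phi(x)$ of $g+\calS$. Cramer's rule shows that $\Phi$ is smooth on $\Omega$, and Corollary \ref{LLDcor} shows that
\begin{equation}\label{range}
\forall x \in \Omega, \quad \im \Phi(x) \subset \calT x=\calS x.
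\end{equation}
Choose $x_0 \in \Omega$ at which the rank of $\Phi$ is maximal, and set
$$f:=\Phi(x_0), \quad r:=\rk f, \quad N:=\Ker f, \quad \calE:=\{s \in \calS : \; s(x_0) \in \im f\}.$$
The rank of $\Phi$ equals $r$ in a neighborhood of $x_0$. Since $f \neq 0$ and $s \mapsto s(x_0)$ is injective on $\calS$, we deduce from \eqref{range} that $1 \leq r \leq n$ and $\dim \calE=r$. Differentiating the identity $\Phi(x)[x]=0$, we find
$$\forall y \in U, \quad \bigl(d\Phi_{x_0}(y)\bigr)[x_0]=-f(y).$$
Hence the range of $d\Phi_{x_0} : U \rightarrow \calS$ is exactly $\calE$.

\begin{claim}\label{rsmall}
One has $r<n$.
\end{claim}

\begin{proof}
If $r=n$, then $\calE=\calS$, so $\Phi$ is a submersion at $x_0$. The operators of rank at most $n$ then fill a non-empty open subset of $g+\calS$, and by scaling they fill a non-empty open subset of $\calT$. As they form a Zariski-closed set, every element of $\calT$ has rank at most $n$, contradicting (A).
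\end{proof}

This already settles the case $n=1$.

\subsection{The vectors of $\Ker f$}

For $x \in N$, we set $W_x:=\calT x+\im f$.

\begin{claim}\label{dimW}
For all $x \in N$, one has $\dim W_x \leq n$.
\end{claim}

\begin{proof}
Choose a minor $\Delta$ of $\calS$ with $\Delta(x_0) \neq 0$. The polynomial $t \mapsto \Delta(x+tx_0)$ is non-zero, so $x+tx_0 \in \Omega \cap N$ for all but finitely many $t$. For those $t$ we have $\Phi(x+tx_0)=f$, and \eqref{range} gives $\dim W_{x+tx_0}=n$. We conclude by letting $t$ tend to $0$, since the rank of a family of vectors is lower semicontinuous.
\end{proof}

\begin{claim}\label{derivatives}
Let $x \in N$ and $s \in \calE$.
\begin{enumerate}[(a)]
\item One has $s(x) \in \im f$.
\item If $s(x)=0$, then $s$ maps $f^{-1}(\calE x)$ into $W_x$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $s' \in \calE$. Choose $u,u' \in U$ with $d\Phi_{x_0}(u)=s$ and $d\Phi_{x_0}(u')=s'$, and set $F(a,b):=\Phi(x_0+au+bu')$ for $(a,b)$ near $(0,0)$. As $F$ has constant rank, there is a smooth $U$-valued map $\xi$, defined near $(0,0)$, with $\xi(0,0)=x$ and $F(a,b)[\xi(a,b)]=0$. Denoting partial derivatives at $(0,0)$ by subscripts, we obtain
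\begin{gather}
s(x)+f(\xi_a)=0, \qquad s'(x)+f(\xi_b)=0, \label{first}\\
F_{ab}(x)+s(\xi_b)+s'(\xi_a)+f(\xi_{ab})=0. \label{second}
\end{gather}
The first identity in \eqref{first} proves (a), for all $x \in N$ and $s \in \calE$.

Assume now that $s(x)=0$. Then $\xi_a \in N$, so $s'(\xi_a) \in \im f$ by (a). Since $F_{ab} \in \calT$, identity \eqref{second} yields $s(\xi_b) \in W_x$. If $y \in U$ satisfies $f(y)=s'(x)$, then $y+\xi_b \in N$ by \eqref{first}, and (a) gives $s(y+\xi_b) \in \im f$. Therefore $s(y) \in W_x$. As $s'$ was arbitrary in $\calE$, this proves (b).
\end{proof}

\begin{claim}\label{special}
There exist non-zero elements $x \in N$ and $s \in \calE$ with $s(x)=0$.
\end{claim}

\begin{proof}
By Claim \ref{derivatives}(a), each $x \in N$ defines a linear map $s \mapsto s(x)$ from $\calE$ to $\im f$. Both spaces have dimension $r$. If the claim failed, this map would be invertible for every $x \neq 0$. Theorem \ref{ALPtheo} and Claim \ref{rsmall} would then give
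$$\mrk \calS \leq \dim U=r+\dim N \leq r+\rho(r) \leq n-1+h(n),$$
contradicting (A).
\end{proof}

\subsection{Completing the proof}

Take $x$ and $s$ as in Claim \ref{special}, and set $m:=\dim \calS_x \geq 1$. Since $f \in \calT_x \smallsetminus \calS$, the space $\calS_x$ is a hyperplane of $\calT_x$. Hence $\dim \calT x=n-m$, and $m<n$ because $\calT x \neq \{0\}$. Let $\pi : V \rightarrow V/\calT x$ be the projection. At least one of the following three cases occurs.

\medskip
\noindent \textbf{Case 1.} The map $f' \mapsto \pi f'$ is injective on $\calT_x$. \\
By Corollary \ref{LLDcor}, the space $\pi\calT_x$ is LLD. It has dimension $m+1$ and contains $\pi\calS_x$ as a hyperplane. By induction, some non-zero $s_1 \in \calS_x$ satisfies $\rk(\pi s_1) \leq m-1+h(m)$. Then
$$\rk s_1 \leq (n-m)+m-1+h(m) \leq n-1+h(n).$$

\medskip
\noindent \textbf{Case 2.} One has $\pi f'=0$ for some $f' \in \calT_x \smallsetminus \R f$. \\
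The plane spanned by $f$ and $f'$ contains a non-zero element of the hyperplane $\calS$. The range of that element is included in $W_x$, so its rank is at most $n$ by Claim \ref{dimW}.

\medskip
\noindent \textbf{Case 3.} One has $\pi f=0$. \\
Then $W_x=\calT x$. The subspace $\calE x$ of $\im f$ has dimension $r-\dim(\calE \cap \calS_x) \geq r-m$, so $f^{-1}(\calE x)$ has codimension at most $m$ in $U$. By Claim \ref{derivatives}(b), the operator $s$ maps it into $\calT x$. Hence
$$\rk s \leq m+(n-m)=n.$$

\medskip
Each case contradicts (A). This completes the proof of Proposition \ref{realprop}, and with it that of Theorem \ref{realtheo}.

\end{document}
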